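# Necessary and sufficient conditions for limit laws of random walks in i.i.d. and moderately sparse random environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the hitting times of a transient random walk in a moderately sparse random environment have an annealed limit law, and we identify the normalisation. This replaces the sufficient conditions of Buraczewski, Dyszewski, Iksanov, Marynych and Roitershtein by necessary and sufficient ones, and it exhibits new scaling regimes. For i.i.d. environments we obtain a converse to the Kesten–Kozlov–Spitzer theorem.

## 1. Introduction and results

Let $(\xi_k,\lambda_k)_{k\in\mathbb Z}$ and $(\xi,\lambda)$ be i.i.d. vectors in $\mathbb N\times(0,1)$. The two coordinates may be dependent. Put $S_0=0$ and $S_k-S_{k-1}=\xi_k$. Set $\omega_{S_k}=\lambda_{k+1}$, and $\omega_i=1/2$ at all other sites. The walk starts at $0$ and steps from $i$ to $i+1$ with probability $\omega_i$, and otherwise to $i-1$. Let $T_n$ be the hitting time of $n$ and $P$ the annealed law.

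Write $\rho=(1-\lambda)/\lambda$, $B=\rho\xi$ and $\Pi_n=\rho_1\cdots\rho_n$. Our only standing assumption is
$$E\xi<\infty,\qquad E\log\rho\in[-\infty,0).$$
The walk is then transient to the right [MRS, BDIMR]. The case $\xi\equiv1$ is the classical i.i.d. environment.

We say that $T_n$ *has a limit law with normalisation $a_n$* if, for some $b_n$, $(T_n-b_n)/a_n$ converges in distribution to a nondegenerate law.

### Known results

The classical hypothesis is that, for some $\kappa\in(0,2]$,
$$E\rho^\kappa=1,\qquad m:=E\rho^\kappa\log\rho<\infty,\qquad \log\rho\text{ is nonarithmetic}.\tag{K}$$

For $\xi\equiv1$, Kesten, Kozlov and Spitzer [KKS] proved that (K) gives a $\kappa$-stable limit. Its scale was computed in [ESZ, ESTZ]. Basrak and Kevei [BK] added two regimes, $m=\infty$ and $E\rho^\kappa<1$, under regularity assumptions on the tilted law of $\log\rho$.

Bounded $\xi$ was treated in [MRS]. The best result for $E\xi<\infty$ is [BDIMR, Theorems 2.2 and 2.6]. It gives a stable limit under (K), $EB^\kappa<\infty$, and one of the following:

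* $E\xi^{2\kappa}<\infty$;
* $t^{2\kappa}P(\xi>t)$ is slowly varying and tends to $0$ or $\infty$;
* $t^{2\kappa}P(\xi>t)$ has a finite positive limit, $\kappa<2$, and $E\rho^{\kappa+\varepsilon}+E\rho^\kappa\xi^{\kappa+\varepsilon}<\infty$.

It also covers a dominant regularly varying tail of $\xi$ when $B$ has enough moments. The scale constant produced by (K) is left implicit. The sequels [BDIM, BDK] concern $E\xi=\infty$ and quenched limits. To my knowledge, only sufficient conditions were known, even for $\xi\equiv1$.

### New results

Define the a.s. finite perpetuities
$$R=\sum_{k\ge1}\Pi_{k-1}\xi_k,\quad R'=R-\xi_1,\qquad W=\sum_{k\le0}\rho_0\rho_{-1}\cdots\rho_k\,\xi_k,\quad W'=W-\rho_0\xi_0.$$
Let $(\sigma,\mathbf e)$ be independent of everything else, with
$$Ee^{-s\sigma-u\mathbf e}=\Big(\cosh\sqrt{2s}+u\,\frac{\sinh\sqrt{2s}}{\sqrt{2s}}\Big)^{-1}.$$
These are the exit time of Brownian motion from $[-1,1]$ and its local time at $0$. The variable $\mathbf e$ is standard exponential.

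Put $f(y)=y^2\wedge1$ and $\Delta(d,a)=f(a+d)-f(a)$. For $V\ge0$ put $\psi_V(x)=Ef(V/x)$. Our criterion uses $\Psi=\Psi_1+\Psi_2$, where
$$\Psi_1(x)=E\,\Delta\Big(\frac{\sigma\xi^2}x,\frac{2\mathbf eBR}x\Big),\qquad \Psi_2(x)=E\,\Delta\Big(\frac{2\mathbf eW\xi_1}x,\frac{2\mathbf eWR'}x\Big).$$
The function $x^2\Psi(x)$ is nondecreasing.

Let $RV_{-\alpha}$ denote regular variation at infinity with index $-\alpha$. Let $\mathcal S_2$ be standard normal. For $\alpha<2$ let $\mathcal S_\alpha$ be stable with Lévy measure $\alpha y^{-\alpha-1}dy$ on $(0,\infty)$. We take it driftless if $\alpha<1$, centred if $\alpha>1$, and with jumps below $1$ compensated if $\alpha=1$.

**Theorem 1 (general criterion).** *$T_n$ has a limit law if and only if $\Psi\in RV_{-\alpha}$ for some $\alpha\in(0,2]$. In that case $(T_n-b_n)/a_n\Rightarrow\mathcal S_\alpha$, where $a_n$ is determined as follows.*

* *If $\alpha<2$, then $n(1-\alpha/2)\Psi(a_n)\to E\xi$.*
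* *If $\alpha=2$ and $x^2\Psi(x)\to\infty$, then $n\Psi(a_n)\to E\xi$.*
* *If $x^2\Psi(x)$ is bounded, then $a_n=\mathrm{const}\cdot\sqrt n$. This happens exactly when $E\xi^4<\infty$, $EB^2<\infty$ and $E\rho^2<1$.*

*One can take $b_n=0$ if $\alpha<1$, and $b_n=n(E\xi^2/E\xi+2EW)$ if $\alpha>1$.*

The centring for $\alpha=1$ and the constant in the $\sqrt n$ regime are expressed through a regeneration cycle in Section 4. The next three theorems evaluate the criterion. Put
$$\theta(z)=E[R^z-R'^z],\qquad \chi_\alpha=2^\alpha\Gamma(1+\alpha)\theta(\alpha),\qquad w_\kappa=E[W^\kappa-W'^\kappa].$$

**Theorem 2 (sharp form of [BDIMR]).** *Assume (K). If $\kappa=2$, nonarithmeticity is not needed.*

*(a) Let $d_n=n^{1/\kappa}$ if $\kappa<2$ and $d_n=\sqrt{n\log n}$ if $\kappa=2$. Then $T_n$ has a limit law with normalisation $d_n$ if and only if $EB^\kappa<\infty$ and the limit*
$$c_\xi=\lim_{t\to\infty} t^{2\kappa}P(\xi>t)\quad(\kappa<2),\qquad c_\xi=\lim_{t\to\infty}\frac{E(\xi\wedge t)^4}{4\log t}\quad(\kappa=2)$$
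*exists in $[0,\infty)$. In that case one can take*
$$a_n=(c_*/E\xi)^{1/\kappa}d_n,\qquad c_*=c_\xi E\sigma^\kappa+\frac{\chi_\kappa w_\kappa}{\kappa m}.$$

*(b) Let $\kappa<2$, and suppose that $L(x)=E(B\wedge x)^\kappa$ is slowly varying, as it is when $EB^\kappa<\infty$. Then $T_n$ has a limit law if and only if $P(\xi^2>x)+x^{-\kappa}L(x)$ is regularly varying. If its index is $-\alpha$, then*
$$(1-\alpha/2)\Psi(x)\sim E\sigma^\alpha\,P(\xi^2>x)+\chi_\alpha P(W>x).\tag{1}$$
*Here $\kappa m\,x^\kappa P(W>x)$ is asymptotic to $w_\kappa$ if $EB^\kappa<\infty$, and to $L(x)$ otherwise.*

**Theorem 3 (converse to [KKS]).** *Let $\xi$ and $\rho$ be independent with $E\xi^4<\infty$; for instance, $\xi\equiv1$.*

*(a) For $\alpha<2$, $T_n$ has an $\alpha$-stable limit law if and only if $P(W>\cdot)\in RV_{-\alpha}$. Then $n\chi_\alpha P(W>a_n)\to E\xi$.*

*(b) $T_n$ has a Gaussian limit law if and only if $E\rho^2\le1$.*

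*(c) Let $\log\rho$ be nonarithmetic and $\kappa\in(0,2)$. Then $T_n$ has a limit law with normalisation $n^{1/\kappa}$ if and only if (K) holds.*

**Theorem 4.** *(a) $T_n$ has a Gaussian limit law if and only if $v(x)=E(\xi^2\wedge x)^2+E(W\wedge x)^2$ is slowly varying.*

*(b) Let $\alpha\in(0,2]$, and suppose $E\rho^q<1$ for some $q>\alpha$. Put $\Xi=\sigma\xi^2+2\mathbf eBR$. Then $T_n$ has an $\alpha$-stable limit law if and only if $\Xi$ is in the domain of attraction of an $\alpha$-stable law. In that case $\Psi\sim\psi_\Xi$, unless $E\Xi^2<\infty$.*

**Example (a new exponent).** Let $P(\xi>t)\sim t^{-5}$ and $\rho=\varepsilon\xi^2$, with $\varepsilon$ so small that $E\rho^{9/4}<1$. Then $E\xi^4<\infty$ and $E\rho^2<1$. Yet Theorem 4(b) and Breiman's lemma give a $5/3$-stable limit, caused by $B=\varepsilon\xi^3$. In particular, the hypothesis $EB^2<\infty$ must be added to the central limit theorem stated as Proposition 2.9 in the preprint of [BDIMR].

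**Method.** We use the branching process and regeneration structure of [KKS, BDIMR]. The new tool is the exact identity (6), which reduces the tail of a regeneration cycle to one-step quantities. It is related in spirit to the cluster-index formula of [BJMW].

**Conventions.** The letters $K,c$ denote positive constants that may change. We freely use Karamata's and Potter's theorems and the following standard facts [BGT, F].

* A nondegenerate $V\ge0$ is in the domain of attraction of an $\alpha$-stable law iff $\psi_V\in RV_{-\alpha}$.
* For $\alpha<2$ this is equivalent to $P(V>\cdot)\in RV_{-\alpha}$, and then $P(V>x)\sim(1-\alpha/2)\psi_V(x)$.
* For $\alpha=2$ it is equivalent to $P(V>x)=o(\psi_V(x))$.

We also use the elementary bounds
$$0\le\Delta(d,a)\le1\wedge2d(a+d),\qquad \Delta(d,a)\ge d^2\ \text{ if }a+d\le1.\tag{2}$$

## 2. Regeneration and an identity

Geometric variables take values in $\{0,1,\dots\}$. Define a Markov chain $(Z_k)$ as follows. Given $Z_{k-1}$ and $(\xi_k,\rho_k)$, put $\zeta_0=Z_{k-1}$. For $1\le j<\xi_k$, let $\zeta_j$ be a sum of $\zeta_{j-1}+1$ independent geometric variables with mean $1$. Let $Z_k$ be a sum of $\zeta_{\xi_k-1}+1$ independent geometric variables with mean $\rho_k$. Put
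$$Y_k=\sum_{j=0}^{\xi_k-1}(2\zeta_j+1)=I_k+J_k.$$
Here $J_k$ is the contribution of the $Z_{k-1}$ initial particles and their descendants, and $I_k$ is the rest. Write $P_z$ for the law with $Z_0=z$.

Composing linear fractional generating functions gives
$$E_z\big[(1+u)^{Z_1}\mid\xi_1,\rho_1\big]=\frac1{1-\rho_1\xi_1u}\Big(1+\frac{\rho_1u}{1-\rho_1\xi_1u}\Big)^z,\qquad 0\le\rho_1\xi_1u<1.\tag{3}$$
The same formula holds for $\zeta_j$, with $(j,1)$ in place of $(\xi_1,\rho_1)$. By (3), a geometric $Z_0$ with mean $w$ produces a conditionally geometric $Z_1$ with mean $\rho_1(\xi_1+w)$. So the law $\pi$ of a geometric variable with random mean $W$ is stationary. All transition probabilities are positive, so the chain is ergodic.

Given $\xi_1=n$ and $Z_0=0$, the pair $(I_1,\zeta_{n-1}+1)$ is distributed as the hitting time of $n$ by simple random walk reflected at $0$, together with its number of visits to $0$. Solving the corresponding difference equation gives
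$$E\big[e^{-sI_1}(1+u)^{-\zeta_{n-1}-1}\big]=\Big(\cosh n\gamma+ue^s\frac{\sinh n\gamma}{\sinh\gamma}\Big)^{-1},\qquad\cosh\gamma=e^s.$$
Hence, as $n\to\infty$,
$$\big(I_1/n^2,(\zeta_{n-1}+1)/n\big)\Rightarrow(\sigma,\mathbf e).\tag{4}$$
In particular, $P(I_1\ge c\xi_1^2\mid\xi_1)\ge1/2$ for some $c>0$.

Let $\tau=\min\{k\ge1:Z_k=0\}$. Under $P_0$ put
$$\Lambda=\sum_{k=1}^\tau\xi_k,\qquad C=\sum_{k=1}^\tau Y_k\ge\Lambda,\qquad\mu=E\Lambda=E\xi\,E_0\tau<\infty.$$

**Connection with the walk.** Let $N_k$ be the total number of steps from $S_k$ to $S_k-1$. Let $\Theta_k$ be the total number of steps along edges of $[S_{k-1},S_k]$. The branching representation [KKS; BDIMR, §3.1] says the following. If steps are counted only until $T_{S_l}$, then $(\xi_k,\Theta_k,N_{k-1})_{k=l,\dots,1}$ has the $P_0$-law of $(\xi_j,Y_j,Z_j)_{j=1,\dots,l}$.

Let $l\to\infty$. By transience and ergodicity, $(\xi_k,\Theta_k,N_{k-1})_{k\ge1}$ has the law of the stationary chain read backwards. Let $k_0<k_1<\cdots$ be the indices $k\ge0$ with $N_k=0$. After reaching such an $S_k$, the walk never goes to its left. Decomposing the stationary chain into excursions from $0$ therefore shows that
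$$(\Lambda_i,C_i):=\big(S_{k_i}-S_{k_{i-1}},\ T_{S_{k_i}}-T_{S_{k_{i-1}}}\big),\quad i\ge1,\tag{5}$$
are i.i.d. copies of $(\Lambda,C)$.

**The identity.** Let $Q_j=\sum_{k>j}Y_k\mathbf 1\{Z_j,\dots,Z_{k-1}\neq0\}$. Under $P_0$ we have $C=I_1+Q_1$ and $Q_\tau=0$. For $1\le k<\tau$ we have $Q_k-J_{k+1}=I_{k+1}+Q_{k+1}$. Since also $Q_0=J_1=0$, telescoping gives
$$f(C/x)=\sum_{k=0}^{\tau-1}\Big[\Delta\Big(\frac{I_{k+1}}x,\frac{Q_{k+1}}x\Big)+\Delta\Big(\frac{J_{k+1}}x,\frac{Q_k-J_{k+1}}x\Big)\Big].$$
All terms are nonnegative. The Markov property and the cycle formula $E_0\sum_{k<\tau}\phi(Z_k)=E_0\tau\int\phi\,d\pi$ yield
$$\frac{\psi_C(x)}{E_0\tau}=E_\pi\Delta\Big(\frac{I_1}x,\frac{Q_1}x\Big)+E_\pi\Delta\Big(\frac{J_1}x,\frac{Q_0-J_1}x\Big).\tag{6}$$

## 3. The tail of a cycle

Fix $\alpha\in(0,2]$ and $h\in RV_{-\alpha}$. Consider the conditions
$$\psi_{\xi^2}+\psi_W=O(h),\tag{H}$$
$$E\xi^{2p}+EW^p<\infty\quad\text{for all }0<p<\alpha.\tag{M$_\alpha$}$$
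Clearly (H) implies (M$_\alpha$). Since $W\overset d=\rho(\xi+W)$, we have $EW^p<\infty$ iff $EB^p<\infty$ and $E\rho^p<1$. So (M$_\alpha$) also gives $ER^p<\infty$ for $p<\alpha$.

**Lemma 1.** *Assume (M$_\alpha$) and let $0<p<\alpha$.*

*(a) For some $q>\alpha$ we have $E\xi^q<\infty$ and $E_zJ_1^q\le Kz^q$. Also $E_zQ_0^p\le Kz^p$.*

*(b) $P_0(\tau>k)$ decays exponentially.*

*(c) Under $P_z$, $(J_1,Q_0)/z\Rightarrow(2\xi_1,2R)$ as $z\to\infty$.*

*Proof.* Put $b=1+\rho_1(z+\xi_1)$ and take $u=1/(2b)$ in (3). This gives $E_z[e^{Z_1/(4b)}\mid\xi_1,\rho_1]\le2e$. The same argument applies to $\zeta_j$. With Minkowski's inequality we obtain, for every $s>0$,
$$E_z[Z_1^s\mid\xi_1,\rho_1]\le Kb^s,\qquad E_z[Y_1^s\mid\xi_1]\le K\xi_1^s(z+\xi_1)^s,\qquad E[I_1^s\mid\xi_1]\le K\xi_1^{2s}.\tag{7}$$

If $\alpha<1$, take $q=1$ and use $E_zJ_1=2zE\xi$. If $\alpha\ge1$, take $q=\alpha+1/4$. Generation $j$ of a critical geometric tree is nonempty with probability $1/(j+1)$. When nonempty, its size is $1$ plus a geometric variable with mean $j$. Its $q$th moment is thus at most $K(j+1)^{q-1}$. Minkowski's inequality gives $E_zJ_1^q\le Kz^qE\xi^{2q-1}$, and $2q-1<2\alpha$.

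Fix the environment and $k$. By the law of large numbers, as $z\to\infty$,
$$Z_k/z\to\Pi_k,\qquad Y_k/z\to2\Pi_{k-1}\xi_k,\qquad J_1/z\to2\xi_1\tag{8}$$
in probability. By (7) with $s\in(p,\alpha)$, it follows that $E_zZ_1^p/z^p\to E\rho^p<1$.

Choose $\gamma<1$ and $z_0$ such that $E_zZ_1^p\le\gamma z^p-1$ for $z>z_0$. Then choose $N>1$ such that $E_zZ_1^p-NP_z(Z_1=0)\le-1$ for $z\le z_0$. With $\varphi(z)=z^p+N$, we get for all $z$
$$E_z[\varphi(Z_1);Z_1\ne0]\le\gamma z^p+N-1\le\gamma_1\varphi(z),$$
where $\gamma_1<1$. Hence $E_z[\varphi(Z_k);\tau>k]\le\gamma_1^k\varphi(z)$, which proves (b). By (7),
$$E_z[Y_{k+1}^p;\tau>k]\le K\gamma_1^k(1+z)^p.$$
Summing, by subadditivity or Minkowski's inequality, completes (a). It also shows that the tails of the series for $Q_0/z$ are small in $L^p$, uniformly in $z\ge1$. Together with (8), this gives (c). ∎

The next lemma supplies the moment bounds needed for the converse statements.

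**Lemma 2.** *If $\Psi=O(h)$ or $\psi_C=O(h)$, then (H) holds.*

*Proof.* We first note that
$$E[V^2;V\le x]=O(x^2h(x))\quad\Longrightarrow\quad\psi_V=O(h),\tag{9}$$
because $P(V>x)\le\sum_{j\ge0}(2^jx)^{-2}E[V^2;V\le2^{j+1}x]$.

Suppose $\Psi=O(h)$. Restrict the expectations defining $\Psi$ to an event of positive probability on which $\sigma,\mathbf e,R$ lie in a compact subset of $(0,\infty)$. By (2),
$$x^2\Psi(Kx)\ge cE[W^2;W\le x]+cE[\xi^4;\xi^2\le x,B\le x].$$
So $\psi_W=O(h)$ by (9). Then $P(B>x)\le P(W>x)=O(h(x))$, and (9) gives $\psi_{\xi^2}=O(h)$.

Suppose $\psi_C=O(h)$. Since $C\ge I_1$, the remark after (4) gives $\psi_{\xi^2}=O(h)$. A geometric variable with mean $w\ge1$ is at least $w$ with probability at least $1/4$. Under $P_0$, $Z_1\le C$, and $Z_1$ is conditionally geometric with mean $\rho_1\xi_1$. So $B$ has a finite moment of some positive order. As $E\log\rho<0$, condition (M$_\delta$) holds for some $\delta>0$.

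Lemma 1, applied with $\delta$, gives $P_z(Q_0\le Kz)\ge1/2$ for all $z$. Since $J_1\ge2Z_0$, (2) and (6) give
$$x^2\psi_C(Kx)\ge cE_\pi[Z_0^2;Z_0\le x].$$
By (9), $\psi_{Z_0}=O(h)$ under $P_\pi$. Finally, for $x\ge1$ we have $\psi_W(x)\le4\psi_{Z_0}(x)+x^{-2}$ and $x^{-2}\le\psi_C(x)$. ∎

Let $\eta$ be a random parameter, and let $M=M(\eta)\ge1$ satisfy $\psi_M=O(h)$. Write $E_\eta$ for expectation given $\eta$. Call a pair $(D,A)$ of nonnegative variables *admissible* if
$$\sup_\eta E_\eta(D/M)^q<\infty\ \text{ for some }q>\alpha,\qquad\sup_\eta E_\eta(A/M)^p<\infty\ \text{ for all }0<p<\alpha.$$

**Lemma 3.** *Let $(D,A)$ and $(\tilde D,\tilde A)$ be admissible.*

*(a) There is $r$, with $r=1$ if $\alpha=2$ and $r\in(\alpha/2,1)$ otherwise, such that the conditional laws of $(D(A+D)/M^2)^r$ are uniformly integrable. Moreover*
$$E_\eta\Delta(D/x,A/x)\le K\big(1\wedge(M/x)^{2r}\big),\qquad E\Delta(D/x,A/x)=O(h(x)).$$

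*(b) Suppose $x^2h(x)\to\infty$. Suppose also that every sequence of values of $\eta$ with $M\to\infty$ has a subsequence along which one of the following holds:*

* *$(D,A)/M$ and $(\tilde D,\tilde A)/M$ have the same limit law;*
* *$D/M$ and $\tilde D/M$ both tend to $0$ in probability.*

*Then $E\Delta(D/x,A/x)-E\Delta(\tilde D/x,\tilde A/x)=o(h(x))$.*

*Proof.* (a) By Hölder's inequality, $D(A+D)/M^2$ is bounded in $L^s$, where $1/s=1/p+1/q$. For $p$ near $\alpha$ we have $s>\alpha/2$, so we can choose $r<s$ as stated. The two bounds follow from (2) and, when $\alpha<2$, Karamata's theorem.

(b) Fix $N\ge1$. For $0<t\le N$ consider the functions $\phi_t(d,a)=t^{-2r}\Delta(td,ta)$. They are uniformly Lipschitz on bounded sets, vanish at $d=0$, and are at most $2(d(a+d))^r$. By (a) and the hypothesis,
$$\delta(\eta)=\sup_{t\le N}\big|E_\eta\phi_t(D/M,A/M)-E_\eta\phi_t(\tilde D/M,\tilde A/M)\big|$$
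is bounded and tends to $0$ as $M\to\infty$. The absolute difference to be estimated is at most
$$E[\delta(\eta)(M/x)^{2r};M\le Nx]+P(M>Nx).$$
The first term is $o(h)$, because $x^{-2r}=o(h)$ and $E[1\wedge(M/x)^{2r}]=O(h)$. The second is at most $KN^{-\alpha}h(x)$ for large $x$, with $K$ independent of $N$. Let $N\to\infty$. ∎

**Proposition 4.** *$\psi_C\in RV_{-\alpha}$ iff $\Psi\in RV_{-\alpha}$. In that case $\psi_C\sim E_0\tau\cdot\Psi$, unless $EC^2<\infty$. Moreover, $EC^2<\infty$ iff $x^2\Psi(x)$ is bounded iff $E\xi^4+EW^2<\infty$.*

*Proof.* Assume (H). We apply Lemma 3 to each term of (6).

*Second term.* Take $\eta=W$ and $M=1+W$, with $Z_0$ geometric of mean $W$. Compare $(J_1,Q_0-J_1)$ with $(2\mathbf eW\xi_1,2\mathbf eWR')$. Both pairs are admissible by Lemma 1(a). As $W\to\infty$ we have $Z_0/W\Rightarrow\mathbf e$. By Lemma 1(c), both pairs divided by $M$ converge to $(2\mathbf e\xi_1,2\mathbf eR')$.

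*First term.* Take $\eta=(\xi_1,\rho_1)$, denote its value by $(n,\varrho)$, and put $M=n^2+\varrho n$. Compare $(I_1,Q_1)$ under $P_\pi$ with $(\sigma n^2,2\mathbf e\varrho nR)$, using a copy of $R$ independent of $\eta$. The variable $Z_0$ is independent of $\eta$ and has all moments of order below $\alpha$. So (7) and Lemma 1(a) give admissibility, with $E_\eta Q_1^p\le K(1+\varrho n)^p$.

Let $M\to\infty$. If $n$ stays bounded, the second alternative of Lemma 3(b) holds. Otherwise we may assume $n\to\infty$ and $n^2/M\to s\in[0,1]$. With probability tending to one, the descendants of $Z_0$ die out before generation $n-1$. So (4) remains valid under $P_\pi$.

If $s=1$, the moment bound gives $Q_1/M\to0$. If $s<1$, then $\varrho\to\infty$, and $Z_1/(\varrho(\zeta_{n-1}+1))\to1$ in probability by Chebyshev's inequality. We then apply the Markov property and Lemma 1(c) to $Q_1$. In either case both pairs divided by $M$ converge to $(s\sigma,2(1-s)\mathbf eR)$.

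We have shown that (H) implies $\Psi+\psi_C=O(h)$. If also $x^2h(x)\to\infty$, then $\psi_C/E_0\tau=\Psi+o(h)$. Combine this with Lemma 2, taking $h=x^{-2}$, $h=\Psi$ or $h=\psi_C$. ∎

## 4. Proof of Theorem 1

In the notation of (5), put
$$\Sigma_k=C_1+\dots+C_k,\qquad N(n)=\min\{k:\Lambda_1+\dots+\Lambda_k\ge n\},$$
$$G_n=\Sigma_{N(n)},\qquad\Sigma^*_n=\Sigma_{\lfloor n/\mu\rfloor},\qquad\mathcal E_n=G_n-\Sigma_n^*.$$
Summing over the last renewal before $n$ gives $P(C_{N(n)}>x)\le E[\Lambda;C>x]$. So $C_{N(n)}$ is tight. It follows that the overshoots are tight, as are $G_{n+j}-G_n$ for fixed $j$, and $T_n-G_n$.

For every $j$,
$$P(|\mathcal E_n|>x)\le P\big(|N(n)-\lfloor n/\mu\rfloor|>j\big)+P(\Sigma_{2j}>x).\tag{10}$$
This has three consequences.

**(A)** *If $EC^p<\infty$ for all $p<1$, then $\mathcal E_n=O_P(n^{3/4})$.*

Lemma 2 gives (M$_1$). For $s\ge1$ we have $\|\Lambda\|_s\le\|\xi\|_s\sum_kP_0(\tau\ge k)^{1/s}$. So $E\Lambda^{3/2}<\infty$ by Lemma 1(b). The Marcinkiewicz–Zygmund law gives $N(n)-n/\mu=O_P(n^{2/3})$ and $\Sigma_j=O_P(j^{9/8})$. Now use (10).

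**(B)** *If $EC<\infty$, then $\mathcal E_n=O_P(\sqrt n)$.*

Here $E\xi^2=EI_1\le EC$, so the same bound gives $E\Lambda^2<\infty$. Thus $N(n)-n/\mu=O_P(\sqrt n)$, while $\Sigma_j=O_P(j)$.

**(C)** *If $a_n\sim2^{1/\alpha}a_{\lfloor n/2\rfloor}$ and one of $G_n/a_n$, $\Sigma_n^*/a_n$ is tight, then $\mathcal E_n=o_P(a_n)$.*

Fix $l$. In (10) take $j=\lfloor n'/(4\mu)\rfloor$, where $n'=\lfloor n/2^l\rfloor$. By the law of large numbers the first term tends to $0$, and $\Sigma_{2j}\le G_{n'}\wedge\Sigma_{n'}^*$ with probability tending to one. Since $a_{n'}\sim2^{-l/\alpha}a_n$, it remains to let $l\to\infty$.

**Sufficiency.** Let $\Psi\in RV_{-\alpha}$. Suppose first that $EC^2=\infty$. By Proposition 4 and the limit theorem for i.i.d. sums, $(\Sigma_n^*-b_n)/a_n\Rightarrow\mathcal S_\alpha$ with the stated $a_n$. The centring is
$$b_n=0\ \ (\alpha<1),\qquad b_n=\tfrac n\mu E[C;C\le a_n]\ \ (\alpha=1),\qquad b_n=\tfrac n\mu EC\ \ (\alpha>1).$$
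By (C), (A) and (B) respectively, $\mathcal E_n=o_P(a_n)$. The cycle formula gives $EC=E_0\tau\,(E\xi^2+2E\xi\,EW)$.

If $EC^2<\infty$, apply Anscombe's theorem to $\sum_{i\le N(n)}(C_i-\Lambda_iEC/\mu)$. This gives the central limit theorem with $a_n^2=(n/\mu)\operatorname{Var}(C-\Lambda EC/\mu)$. The variance is positive because both $\{C=\Lambda\}$ and $\{C>\Lambda\}$ have positive probability.

**Necessity.** Suppose $(T_n-b_n)/a_n\Rightarrow\mathcal L$, with $\mathcal L$ nondegenerate. Given $\omega$, the increments $T_{i+1}-T_i$ are independent. Each equals $1$ with probability $\omega_i$ and is at least $3$ otherwise. Since $\sum_i\min(\omega_i,1-\omega_i)=\infty$ a.s., the Kolmogorov–Rogozin inequality gives $\sup_bP(|T_n-b|\le K)\to0$ for each $K$. Hence $a_n\to\infty$, and $(G_n-b_n)/a_n\Rightarrow\mathcal L$.

Fix $k$ and put $n'=\lfloor n/k\rfloor$. Restart the sequence (5) after the stopping time $N(n')$, and repeat. By the tightness facts above, $G_n$ is a sum of $k$ independent copies of $G_{n'}$ plus a tight error. So $(G_n-kb_{n'})/a_{n'}\Rightarrow\mathcal L^{*k}$. By convergence of types, $\mathcal L$ is stable with some index $\alpha$, and
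$$a_n\sim2^{1/\alpha}a_{\lfloor n/2\rfloor},\qquad b_n=2b_{\lfloor n/2\rfloor}+O(a_n).$$
Iterating gives $a_n=n^{1/\alpha+o(1)}$ and $|b_n|\le Kn+K\sum_{2^l\le n}2^la_{\lfloor n/2^l\rfloor}$. There are three cases.

* **$\alpha<1$.** Then $b_n=O(a_n)$, so (C) gives $\mathcal E_n=o_P(a_n)$.
* **$\alpha=1$.** Then $G_n$, and hence $\Sigma_n$, is $o_P(n^{1+\varepsilon})$ for every $\varepsilon>0$. Considering $\max_{i\le n}C_i$, we get $nP(C>n^{1+\varepsilon})\to0$. So (A) gives $\mathcal E_n=o_P(a_n)$.
* **$\alpha>1$.** Then $\Sigma_n=O_P(n)$, so $EC<\infty$ and (B) applies. If $a_n/\sqrt n\to\infty$, then $\mathcal E_n=o_P(a_n)$. Otherwise $(\Sigma_n^*-b_n)/\sqrt n$ is tight along a subsequence. Along it, $nE[1-\cos(t(C_1-C_2)/\sqrt n)]$ is bounded for small $t>0$, and Fatou's lemma gives $EC^2<\infty$.

Thus either $EC^2<\infty$ or $(\Sigma_n^*-b_n)/a_n\Rightarrow\mathcal L$. In both cases $C$ is in a domain of attraction, and Proposition 4 finishes the proof. ∎

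## 5. Proof of Theorem 4

**(a)** Comparing $v(2x)$ with $v(x)$ shows that $v$ is slowly varying iff
$$x^2\big(P(\xi^2>x)+P(W>x)\big)=o(v(x)).\tag{11}$$

Assume (11), and take $h=v/x^2$. Let $(D,A)$ be either of the pairs defining $\Psi$, with $M=\xi^2+B$ or $M=1+W$. The quantity $x^2\Delta(D/x,A/x)$ is at most $D^2+2AD$, with equality if $A+D\le x$. By uniform integrability in Lemma 3(a),
$$x^2E_\eta\Delta(D/x,A/x)=E_\eta[D^2+2AD]+o(M^2)$$
uniformly as $M/x\to0$. By (11), the event $\{M>\varepsilon x\}$ contributes $o(v(x))$. Therefore
$$x^2\Psi(x)=E\sigma^2\,E(\xi^2\wedge x)^2+\chi_2E(W\wedge x)^2+4E[\sigma\mathbf e]\,ER\;E[B\xi^2;\xi^2+B\le x]+o(v(x)).\tag{12}$$
The right side is of exact order $v(x)$. By (11), it changes by $o(v(x))$ when $x$ is doubled. So $\Psi\in RV_{-2}$.

Conversely, let $\Psi\in RV_{-2}$. If $EC^2<\infty$, then $v$ is bounded, hence slowly varying. Otherwise Proposition 4 and Lemma 3(a) give $\psi_C=O(\Psi)=O(v/x^2)$. Now
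$$P(\xi^2>x)\le2P(C>cx)=o(\psi_C(x)).$$
Since $\sum_{k<\tau}Z_k\le C$, the cycle formula gives, for $x\ge1$,
$$P(W>x)\le4P_\pi(Z_0>x)\le4x^{-1}E[C;C>x]=o(\psi_C(x)).$$
This proves (11).

**(b)** We first show that $\psi_\Xi=O(h)$, with $h\in RV_{-\alpha}$, implies (H). It clearly implies $\psi_{\xi^2}+\psi_B=O(h)$. By Potter's bounds,
$$\psi_B(x/y)\le Kh(x)(y^{\alpha/2}+y^q)$$
for all $y>0$ and large $x$. For $\gamma\in(0,1)$,
$$W\overset d=\sum_{k\ge0}\Pi_kB_{k+1}\le(1-\gamma)^{-1}\sup_k\gamma^{-k}\Pi_kB_{k+1}.$$
Hence $\psi_W(x)\le K\sum_kE\psi_B(x\gamma^k/\Pi_k)$. This is $O(h(x))$ when $\gamma$ is close to $1$, because $E\rho^{\alpha/2}<1$ and $E\rho^q<1$.

Now assume (H) and $x^2h(x)\to\infty$. Since $WR\overset d=\rho(\xi+W)R$ and $WR'\overset d=\rho WR$,
$$\Psi_2(x)=E\Delta(D/x,A/x),\qquad D=2\mathbf eBR,\quad A=2\mathbf e\rho WR.$$
Apply Lemma 3 to $(D,A)$ and $(D,0)$, with $\eta=(\xi,\rho)$ and $M=\xi+B+\rho^s$, where $1<s<q/\alpha$. We have $\psi_M=O(h)$. Both pairs are admissible, because $R$ has a finite moment of order greater than $\alpha$.

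Let $M\to\infty$. If $\xi\to\infty$, then $A/M\to0$, and $B/M$ converges along a subsequence. If $\xi$ stays bounded, then $\rho\to\infty$ and $D/M\to0$. So $\Psi_2=\psi_D+o(h)$. Since $\Psi_1=\psi_\Xi-\psi_D$, we get $\Psi=\psi_\Xi+o(h)$.

Take $h=\psi_\Xi$, or $h=\Psi$ using Lemma 2. This proves the claim except when $x^2h(x)$ is bounded. In that case $\alpha=2$, and both $E\Xi^2<\infty$ and boundedness of $x^2\Psi(x)$ are equivalent to $E\xi^4+EB^2<\infty$. ∎

## 6. Two analytic lemmas

Let $h\in RV_{-\alpha}$. Call a function $\phi=O(h)$ *$h$-regular* if
$$\phi(tx)-t^{-\alpha}\phi(x)=o(h(x))\quad\text{for every }t>0.$$
Such functions form a vector space, which contains every regularly varying function that is $O(h)$. A positive $h$-regular function of exact order $h$ belongs to $RV_{-\alpha}$.

Part (b) below is a Wiener-type cancellation argument of the kind used in [JMRS]. In part (d) the relevant Mellin transform may have zeros. We get around them by showing that the same transform occurs twice.

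**Lemma 5.** *Let $\alpha<2$ and assume (H).*

*(a) If $P(\xi^2\wedge B>x)=o(h(x))$, then $\Psi_1=\psi_{\sigma\xi^2}+o(h)$.*

*(b) $\psi_{\sigma\xi^2}$ is $h$-regular iff $P(\xi^2>\cdot)$ is. In that case $(1-\alpha/2)\psi_{\sigma\xi^2}=E\sigma^\alpha P(\xi^2>\cdot)+o(h)$.*

*(c) If $P(W>\cdot)$ is $h$-regular, then $(1-\alpha/2)\Psi_2=\chi_\alpha P(W>\cdot)+o(h)$.*

*(d) If $\xi$ and $\rho$ are independent and $\Psi_2$ is $h$-regular, then $P(W>\cdot)$ is $h$-regular.*

*Proof.* (a) Put $M=\xi^2+B$. By Lemma 3(a) and Karamata's theorem, the event $\{M\le\varepsilon x\}$ contributes at most $K\varepsilon^{2r-\alpha}h(x)$ to either side, for large $x$. The event $\{\xi^2\wedge B>\delta x\}$ contributes $o(h)$. Since $|\Delta(d,a)-f(d)|\le\min(1,2a,2d)$, the remaining difference is at most
$$P(M>\varepsilon x)\,E[1\wedge2\delta(\sigma+2\mathbf eR)].$$
Let $x\to\infty$, then $\delta\to0$, then $\varepsilon\to0$.

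*Set-up for (b)–(d).* Call a continuous $g$ on $(0,\infty)$ a *test function* if $|g(y)|\le K(1\wedge y^q)$ for some $q>\alpha$. Let $\mathfrak m$ be a measure on $(0,\infty)$ with $\int(1\wedge y^\alpha)\,d\mathfrak m<\infty$ and $\mathfrak m(x,\infty)=O(h(x))$.

Every sequence $x_n\to\infty$ has a subsequence along which $\mathfrak m(x_n\,\cdot)/h(x_n)$ converges vaguely on $(0,\infty)$ to a measure $\nu$ with $\nu(y,\infty)\le Ky^{-\alpha}$. The tail bound controls large $y$ and Karamata's theorem controls small $y$. So integrals of test functions converge, and so do the tails at continuity points.

Put $g^\sharp(s)=e^{\alpha s}g(e^{-s})$, which decays exponentially in both directions. Let $\nu^\sharp$ be the image of $y^\alpha\nu(dy)$ under $\log$. It has uniformly bounded mass on unit intervals, and
$$g^\sharp*\nu^\sharp(s)=e^{\alpha s}\int g(e^{-s}y)\,\nu(dy).$$
Write $\hat g$ and $\hat\nu$ for the Fourier transforms of $g^\sharp$ and $\nu^\sharp$, the latter as a tempered distribution. We record two facts.

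* If $x\mapsto\int g(y/x)\,\mathfrak m(dy)$ is $h$-regular, then $g^\sharp*\nu^\sharp$ is constant. Hence $\hat g\hat\nu=0$ away from the origin.
* The tail of $\mathfrak m$ is $h$-regular iff every such $\nu$ is a multiple of $\alpha y^{-\alpha-1}dy$. Equivalently, every $\hat\nu$ is supported at the origin, since a polynomial density with bounded mass on unit intervals is constant.

With $z=\alpha+it$ we have $\hat g(t)=\int_0^\infty g(y)y^{-z-1}dy$. In particular $\hat f=2/(z(2-z))$ never vanishes. Put
$$g_\sigma(y)=Ef(\sigma y),\qquad g_R(y)=E\Delta(y\xi_1,yR'),\qquad g_*(y)=Eg_R(2\mathbf ey).$$
These are test functions by Lemma 3(a). They satisfy $\psi_{\sigma\xi^2}(x)=Eg_\sigma(\xi^2/x)$ and $\Psi_2(x)=Eg_*(W/x)$. By Fubini's theorem,
$$\hat g_\sigma=\hat f\,E\sigma^z,\qquad\hat g_R=\hat f\,\theta(z),\qquad\hat g_*=\hat f\,2^z\Gamma(1+z)\theta(z).$$
Evaluating at $t=0$ proves (c), and the "if" part and the formula in (b).

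*Rest of (b).* Integrating $P(\sigma>s)=\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}e^{-(2j+1)^2\pi^2s/8}$ gives the classical formula [BPY]
$$E\sigma^z=\frac4\pi\Big(\frac8{\pi^2}\Big)^z\Gamma(1+z)\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^{2z+1}}.$$
For $\operatorname{Re}z>0$ the series has an absolutely convergent Euler product, so it is nonzero. Thus $\hat g_\sigma$ never vanishes, and the two facts give the "only if" part.

*(d)* By independence, $W\overset d=\rho R$. Also $\psi_R(x)-\psi_{\rho R}(x)=g_R(1/x)$. Telescoping, and using $\Pi_n\to0$, gives
$$\psi_W(x)=\int g_R(y/x)\,U(dy),\qquad U=\sum_{n\ge1}P(\Pi_n\in\cdot).\tag{13}$$
The function $g_R$ is nonnegative, and it is bounded away from $0$ on some interval $[y_0,2y_0]$. So (H) and dyadic summation give $U(x,\infty)=O(h(x))$. Also $\int y^{\alpha/2}\,dU<\infty$.

Take limits $\nu$ for the law of $W$ and $u$ for $U$ along a common subsequence. By (13), $\hat\nu=\theta\hat u$, where $\theta$ stands for $t\mapsto\theta(\alpha+it)$. By $h$-regularity of $\Psi_2$, $\theta\hat\nu=0$ away from the origin. Hence $\theta^2\hat u=0$ there.

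The function $\theta$ is real analytic and positive at $t=0$, so its zeros are isolated. Away from the origin, $\hat u$ is supported on these zeros. Let $t_0$ be one of them. Let $\phi\in C_c^\infty$ equal $1$ near $t_0$, with support avoiding the origin and the other zeros.

Then $\phi\hat u$ is supported at $t_0$, so its inverse Fourier transform is a polynomial times a character. That inverse transform is also the convolution of a Schwartz function with $u^\sharp$, so it is bounded. The polynomial is therefore constant, and $\phi\hat u$ is a multiple of $\delta_{t_0}$. Since $\theta\delta_{t_0}=0$, the distribution $\hat\nu=\theta\hat u$ is supported at the origin. ∎

The next lemma uses Goldie's implicit renewal method [G]. The finite case of (a) is the Kesten–Goldie theorem. The infinite case is proved in [DK] under stronger assumptions, and (c) is closely related to [JS]. We prove the form we need.

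**Lemma 6.** *Let $\kappa\in(0,2]$, $E\rho^\kappa=1$ and $m=E\rho^\kappa\log\rho\in(0,\infty]$. Suppose $EB^p<\infty$ for all $0<p<\kappa$. Then $w_\kappa\in(0,\infty]$ is finite iff $EB^\kappa<\infty$, and the following hold.*

*(a) If $\kappa<2$ and (K) holds, then $(1-\kappa/2)\kappa m\,x^\kappa\psi_W(x)\to w_\kappa$. If $w_\kappa=\infty$ and $L$ is slowly varying, this expression is asymptotic to $L(x)$.*

*(b) If $\kappa<2$, $m=\infty$ and $w_\kappa<\infty$, then $x^\kappa\psi_W(x)\to0$.*

*(c) If $\kappa=2$, there is an unbounded slowly varying $\ell$ with $x^2\psi_W(x)/\ell(x)\to w_2$. If $m<\infty$, then $\ell(x)\sim m^{-1}\log x$.*

*Proof.* The variable $W$ has all moments of order below $\kappa$. For $j\in\mathbb N$ put
$$g_j(y)=E\Delta(y,yW/j),\qquad c_j=E[(1+W/j)^\kappa-(W/j)^\kappa].$$
Then $0<c_j<\infty$, $c_j\to1$ and $w_\kappa=E[B^\kappa c_\xi]$. This proves the first claim. By (2), $g_j(y)\le K(1\wedge y^q)$ uniformly in $j$, where $q>\kappa$ if $\kappa<2$, and $q=2$ if $\kappa=2$.

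Let $H$ be the renewal measure of the random walk with step law $E[\rho^\kappa;\log\rho\in\cdot]$. The step has mean $m>0$, so $H$ has uniformly bounded mass on unit intervals. Define $g^\sharp$ as before, with $\kappa$ in place of $\alpha$. Telescoping $\psi_W(x)-\psi_{\rho W}(x)=Eg_\xi(B/x)$ gives
$$x^\kappa\psi_W(x)=E[B^\kappa u_\xi(x/B)],\qquad u_j(t)=t^\kappa\sum_{n\ge0}Eg_j(\Pi_n/t)=g_j^\sharp*H(\log t).\tag{14}$$

Let $\kappa<2$. Then $u_j(t)\le K(1\wedge t^{\kappa/2})$ uniformly in $j$; the second bound uses $g_j(y)\le Ky^{\kappa/2}$. Each $g_j^\sharp$ is directly Riemann integrable. In cases (a) and (b), the key renewal theorem [F, Ch. XI] gives
$$u_j(t)\to\frac{2c_j}{\kappa(2-\kappa)m}\qquad(t\to\infty).$$
Dominated convergence in (14), or Fatou's lemma if $w_\kappa=\infty$, proves (b) and the first part of (a).

For the second part, $g_j^\sharp\to f^\sharp$ locally uniformly, under a common exponential bound. So $u_j(t)\to2/(\kappa(2-\kappa)m)$ as $j,t\to\infty$ jointly. Slow variation of $L$ gives $P(B>x)=o(x^{-\kappa}L(x))$. Hence, for each $\varepsilon>0$,
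$$E[B^\kappa;B\le\varepsilon x]\sim L(x),\qquad x^{\kappa/2}E[B^{\kappa/2};B>\varepsilon x]=o(L(x)).$$
In (14), the event $\{\xi\le N\}$ contributes $O(1)$ and $\{B>\varepsilon x\}$ contributes $o(L(x))$. Elsewhere $u_\xi(x/B)$ is as close as we like to its limit, if $N$ is large and $\varepsilon$ is small. Since $L(x)\to\infty$, this proves (a).

Let $\kappa=2$, and put $\ell(t)=H(-\infty,\log t]$. It is finite, being at most $t\sum_n(E\rho)^n$. It is unbounded and $\ell(et)-\ell(t)$ is bounded, so it is slowly varying. If $m<\infty$, the elementary renewal theorem gives $\ell(t)\sim m^{-1}\log t$.

We have $g_j^\sharp(s)\le K(1\wedge e^{2s})$, and $g_j^\sharp(s)\to c_j$ as $s\to\infty$. So $u_j\sim c_j\ell$, and for $x\ge1$,
$$u_j(x/B)\le K\ell(x)\big(1+\log^+(1/B)\big).$$
Dominated convergence or Fatou's lemma in (14) proves (c). ∎

## 7. Proofs of Theorems 2 and 3

**Theorem 2(b).** By Lemma 6(a), $P(W>x)$ has the stated asymptotics. In particular, it is asymptotic to a positive multiple of $x^{-\kappa}L(x)$. Also $P(B>x)=o(x^{-\kappa}L(x))$. Put $h_0(x)=P(\xi^2>x)+x^{-\kappa}L(x)$.

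Suppose $h_0\in RV_{-\alpha}$. Then $0<\alpha\le\kappa$, since $E\xi<\infty$. With $h=h_0$, condition (H) holds and the tails of $W$ and $\xi^2$ are $h$-regular. Lemma 5(a)–(c) gives (1). Its right side is $h$-regular and of exact order $h$, so $\Psi\in RV_{-\alpha}$.

Conversely, suppose $h=\Psi\in RV_{-\alpha}$. Lemma 2 gives (H). So $\alpha\le\kappa$ and the tail of $W$ is $h$-regular. By Lemma 5(a) and (c), $\psi_{\sigma\xi^2}=\Psi-\Psi_2+o(h)$ is $h$-regular. By Lemma 5(b), so is the tail of $\xi^2$, and (1) holds. Thus $h_0$ is $h$-regular and of exact order $h$. Theorem 1 completes the proof. ∎

**Theorem 2(a).** Let $\kappa<2$. By Theorem 1 and convergence of types, $d_n$ is a normalisation iff $x^\kappa\Psi(x)$ has a finite positive limit. If it has, Lemma 2 gives $\psi_W=O(x^{-\kappa})$, so $EB^\kappa<\infty$ by Lemma 6(a). Then (1) shows that $c_\xi$ exists. Conversely, under these two conditions, part (b) gives $(1-\kappa/2)x^\kappa\Psi(x)\to c_*$.

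Let $\kappa=2$. Now $d_n$ is a normalisation iff $x^2\Psi(x)/\log x$ has a finite positive limit. If it has, Lemmas 2 and 6(c) give $EB^2<\infty$, and $v$ is slowly varying by Theorem 4(a). If instead we assume $EB^2<\infty$ and that $c_\xi$ exists, then $v$ is slowly varying by Lemma 6(c).

So (12) applies in both directions. By the Cauchy–Schwarz inequality its mixed term is $O(v^{1/2})=o(v)$. Therefore
$$x^2\Psi(x)\sim E\sigma^2\,E(\xi^2\wedge x)^2+\frac{\chi_2w_2}m\log x.$$
Divided by $\log x$, this has a finite limit iff $c_\xi$ exists, and the limit is then $2c_*$. In both cases Theorem 1 gives the stated $a_n$. ∎

**Theorem 3.** (a) Let $h\in RV_{-\alpha}$ be either $P(W>\cdot)$ or $\Psi$, according to the direction being proved. In both cases (H) holds. Since $E\xi^4<\infty$, Lemma 5(a) gives $\Psi_1=o(h)$. In the first case apply Lemma 5(c). In the second case $\Psi_2\sim h$, so apply Lemma 5(d) and then (c). Both cases give $(1-\alpha/2)\Psi\sim\chi_\alpha P(W>\cdot)$, and Theorem 1 applies.

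(b) A Gaussian limit implies (M$_2$), by Theorem 1 and Lemma 2. So $E\rho^p<1$ for $0<p<2$, and hence $E\rho^2\le1$. Conversely, if $E\rho^2<1$, then $v$ is bounded. If $E\rho^2=1$, then $EB^2=E\xi^2<\infty$, and $v$ is slowly varying by Lemma 6(c). Apply Theorem 4(a).

(c) Sufficiency follows from Theorem 2(a). If $n^{1/\kappa}$ is a normalisation, then Theorem 1 and part (a) give $P(W>x)\sim cx^{-\kappa}$ with $c>0$. As in (b), $E\rho^\kappa\le1$, and so $EB^\kappa<\infty$. If $E\rho^\kappa<1$, then $EW^\kappa<\infty$, a contradiction. Hence $E\rho^\kappa=1$, and Lemma 6(b) rules out $m=\infty$. ∎
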